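\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}

\title[Optimal Brownian approximation of the front]{Optimal Brownian approximation of the front in a one dimensional model of $X+Y\to 2X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reaction $X+Y\to 2X$ on $\ZZ$, with $a\ge1$ immobile $Y$ particles at each positive site and $X$ particles performing independent simple random walks. For every initial configuration of $X$ particles from which the front does not explode, we couple the front, with almost sure error $O(\log^2t)$, to a Brownian motion with drift reflected on an explicit deterministic curve. The order $\log^2 t$ is optimal. We deduce a necessary and sufficient condition on the initial configuration for the central limit theorem. In particular, the theorem of Comets, Quastel and Ram\'\i rez, proved for exponential weights with a small parameter $\theta$, holds exactly when $2(\cosh\theta-1)<v\theta$, where $v$ is the speed of the front. At the critical value of $\theta$, reflected Brownian motions appear as scaling limits.
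\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\ge1$. At time $0$, put $a$ particles of type $Y$ on each of the sites $1,2,\ldots$, and $\eta_n<\infty$ particles of type $X$ on the site $-n$, for $n\ge0$. We always assume that $\eta=(\eta_n)_{n\ge0}$ is not identically zero. The $X$ particles perform independent continuous time simple symmetric random walks of total jump rate $2$. A $Y$ particle stays where it is until an $X$ particle visits its site, and then turns into an $X$ particle. The {\it front} $r_t$ is the largest positive site visited by time $t$, or $0$ if there is none.

Write $\eta\in\mathbb S'_\theta$ when $\sum_n\eta_ne^{-\theta n}<\infty$. Comets, Quastel and Ram\'\i rez \cite[Theorem 1]{cqr} proved that there are $v,\sigma\in(0,\infty)$, depending only on $a$, with the following property. If $\theta>0$ is small enough and $\eta\in\mathbb S'_\theta$, then
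\begin{equation}\label{process}
B^\epsilon_t:=\epsilon^{1/2}\left(r_{t/\epsilon}-vt/\epsilon\right),\qquad t\ge0,
\end{equation}
converges in law as $\epsilon\to0$ to a Brownian motion with variance $\sigma^2$. The purpose of this paper is to describe the fluctuations of the front for all initial conditions, with the best possible error.

The only assumption we make on $\eta$ is
\begin{equation}\label{nonexp}
\lim_{n\to\infty}\eta_n^{1/n}/n=0 .
\end{equation}
It is necessary and sufficient for $r_t$ to be finite at all times (Proposition \ref{p:explosion}). For $\theta,u,y\ge0$ and $t>0$ let
\[
\Lambda(\theta):=2(\cosh\theta-1),\qquad I(u):=\sup_{\theta\ge0}\,(\theta u-\Lambda(\theta)),\qquad J_t(y):=tI(y/t).
\]
We associate to $\eta$ the deterministic {\it barrier}
\begin{equation}\label{barrier}
m(t):=\sup\{x\ge0:\ J_t(x+n)\le\log\eta_n\ \hbox{ for some }n\ge0\},
\end{equation}
with the conventions $\log0=-\infty$, $\sup\emptyset=0$ and $m(0)=0$. Under (\ref{nonexp}) it is finite and continuous. Given a standard Brownian motion $B$, define
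\begin{equation}\label{zdef}
Z_t:=vt+\sigma B_t+\max_{0\le s\le t}\left(m(s)-vs-\sigma B_s\right).
\end{equation}
This is the Brownian motion with drift $v$ and variance $\sigma^2$, reflected upwards on $m$.

\begin{theorem}\label{t:strong} (Strong approximation) For every $\eta$ satisfying (\ref{nonexp}), the process can be coupled with a standard Brownian motion $B$ so that
\[
r_t=Z_t+O(\log^2t)\qquad\hbox{a.s. as }t\to\infty .
\]
\end{theorem}

The function $v_\theta:=\Lambda(\theta)/\theta$ increases from $v_0:=0$ to $v_\infty:=\infty$. Let $\theta_c>0$ be the solution of $v_{\theta_c}=v$, that is,
\[
2(\cosh\theta_c-1)=v\theta_c ,
\]
and let $w:=2\sinh\theta_c-v$, which is positive by the strict convexity of $\Lambda$.

\begin{theorem}\label{t:clt} (Central limit theorem) Let $\eta$ satisfy (\ref{nonexp}). The following are equivalent.
\begin{itemize}
\item[a)] $B^\epsilon$ converges in law to a Brownian motion with variance $\sigma^2$.
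\item[b)] For some deterministic centering $c_t$, the variable $(r_t-c_t)/\sqrt t$ converges in law to a non-degenerate Gaussian variable.
\item[c)] The initial condition satisfies
\begin{equation}\label{criterion}
\lim_{n\to\infty}\frac{\log\eta_n-\theta_cn}{\sqrt n}=-\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:optimal} (Optimality of the error) There is a $c>0$, depending only on $a$, such that for every $\eta$ satisfying (\ref{criterion}) and every coupling of the process with a standard Brownian motion $B$,
\[
\limsup_{t\to\infty}\frac{|r_t-Z_t|}{\log^2t}\ge c\qquad\hbox{a.s.}
\]
The same holds with $vt+\sigma B_t$ in place of $Z_t$.
\end{theorem}

The transition at $\theta_c$ can be summarized as follows.

\begin{corollary}\label{c:phases} Let $\eta$ satisfy (\ref{nonexp}).
\begin{itemize}
\item[a)] Let $\theta_*:=\max\{0,\limsup_n n^{-1}\log\eta_n\}$. Then a.s. $\liminf_t r_t/t\ge v$ and $\limsup_t r_t/t=\max\{v,v_{\theta_*}\}$. Thus $r_t/t\to v$ a.s. if and only if $\theta_*\le\theta_c$.
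\item[b)] If $\theta_*<\theta_c$, then $r_t=vt+\sigma B_t+O(\log^2t)$ a.s. in the coupling of Theorem \ref{t:strong}. If $\log\eta_n=\theta n+O(1)$ with $\theta>\theta_c$, then $r_t=v_\theta t+O(\log^2t)$ a.s.
\item[c)] If $(\log\eta_n-\theta_cn)/\sqrt n\to b\in\mathbb R$, then $B^\epsilon$ converges in law to
\[
\sigma B_t+\max_{0\le s\le t}\left(b\,\theta_c^{-1}\sqrt{ws}-\sigma B_s\right),\qquad t\ge0 .
\]
For $b=0$ this process has the law of $\sigma|B|$.
\item[d)] The central limit theorem holds for all $\eta\in\mathbb S'_\theta$ if and only if $\theta<\theta_c$.
\end{itemize}
\end{corollary}

The model is also known as the stochastic combustion process, or the continuous time frog model. Its law of large numbers goes back to the shape theorems of Ram\'\i rez and Sidoravicius \cite{rs} and, in discrete time, of Alves, Machado and Popov \cite{amp}. Gaussian fluctuations were obtained in \cite{cqr0} for a variant with a bounded number of particles per site, in \cite{cqr} for the present model, and by B\'erard and Ram\'\i rez \cite{br2} for models in which the $Y$ particles also move.

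The closest earlier result on the role of the initial condition is also due to B\'erard and Ram\'\i rez \cite{br}. They proved a large deviations principle when $\eta\in\mathbb S'_\theta$ for all $\theta>0$. They also showed \cite[Theorem 3]{br} that the front is strictly faster than $v$ when $\eta$ grows at a sufficiently large exponential rate. To our knowledge, the location of the threshold, the behavior at the threshold and the optimal rate of Brownian approximation were not known. The last of these appears to be new even for a single initial particle.

The proof has two main steps. The first is a renewal structure which does not involve the initial particles at all. It is defined through passage times between sites, in the manner of the renewal points of Foss, Martin and Schmidt \cite{fms} for long-range last-passage percolation, and it uses the idea from \cite{cqr0,cqr} of separating old particles from the front by a space-time line. The tail bounds for the regeneration times of \cite{cqr} are polynomial. Our blocks have tails $e^{-c\sqrt n}$, and this order is sharp, which accounts for the error $\log^2t$. We obtain the tail bound by estimating the renewal sequence and inverting its generating function in a Banach algebra, a classical device in renewal theory (see \cite{cnw}). The exponent $1/2$ is that of the slowdown probabilities. It appears as a lower bound in \cite{br}, and Can, Kubota and Nakajima \cite{ckn} proved that it is exact in discrete time. We need only a rough continuous time version of their upper bound, for which we give a short proof.

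The second step treats the initial particles, which may push the front at arbitrarily large times. When they do, the front crosses some blocks too quickly. We compensate by discarding later blocks according to a predictable rule. The remaining blocks are still i.i.d. and produce the Brownian motion. The total length of the discarded blocks produces the reflection term in (\ref{zdef}).

Section 2 introduces passage times and states what we need about the initial particles. The renewal structure is defined in Section 3, and the results above are proved in Section 4. The tail estimates for the blocks are derived in Section 5, and the statements about the initial particles in Section 6. The letters $c,C$ denote positive finite constants which may change from line to line. In almost sure statements, the constant implicit in $O(\cdot)$ may be random.

\section{Setup and preliminary estimates}

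Let $\{X_t:t\ge0\}$ be a simple symmetric random walk of rate $2$ started at $0$, and let $h_d$ be its hitting time of $d$. Since $e^{\theta X_t-t\Lambda(\theta)}$ is a martingale,
\begin{equation}\label{chernoff}
\EE\big[e^{-\Lambda(\theta)h_d}\big]=e^{-\theta d},\qquad \PP[h_d\le t]\le e^{-J_t(d)}\le(et/d)^d
\end{equation}
for $d\ge1$ and $\theta,t>0$. For the last inequality, take $e^\theta=d/t$ when $d\ge t$. Note also that $I'(u)=\sinh^{-1}(u/2)$.

\subsection{Passage times}
Let $\{Y_{x,i}:x\in\ZZ,\,1\le i\le a\}$ be independent rate $2$ walks with $Y_{x,i}(0)=x$. We say that $Y_{x,i}$ is {\it born} at $x$. For $x\ge1$ it is the trajectory of the $i$-th $Y$ particle of site $x$ after its conversion. The walks born at $x\le0$ are auxiliary, and serve only to make the family stationary. The $X$ particles present at time $0$, which we call the {\it initial particles}, move according to a separate, independent family of walks.

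For $x\le y$ let $\tau_i(x,y)$ be the hitting time of $y$ by $Y_{x,i}$, and let $\tau(x,y):=\min_i\tau_i(x,y)$. Put $T(x,x):=0$ and, for $x<y$,
\[
T(x,y):=\min\Big\{\sum_{j=1}^k\tau(z_{j-1},z_j):\ k\ge1,\ x=z_0<z_1<\cdots<z_k=y\Big\}.
\]
The variable $T(x,y)$ depends only on the walks born in $[x,y)$. It is strictly increasing in $y$, because the walks make nearest neighbor steps, and $T(x,z)\le T(x,y)+T(y,z)$ for $x\le y\le z$.

For $k\ge1$ let $H_k$ be the first time an initial particle visits $k$. The time $T_n$ at which the front reaches $n\ge1$ is the minimum of $H_n$ and of the times $T_k+\tau(k,n)$, $1\le k<n$. Hence, as in \cite{rs,br},
\begin{equation}\label{variational}
T_n=\min_{1\le k\le n}\left(H_k+T(k,n)\right).
\end{equation}
With $T_0=H_0=0$, we have $r_t=\sup\{n:T_n\le t\}$, and we let $M_t:=\sup\{k:H_k\le t\}$. Thus $M_t\le r_t$ is the record position of the initial particles. For infinite $\eta$, (\ref{variational}) is the monotone limit of the same formula for finite truncations of $\eta$, in agreement with the construction in \cite{cqr}. Observe that
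\begin{equation}\label{subadd}
T_k\le H_k,\qquad T_n\le T_k+T(k,n),\qquad 1\le k\le n.
\end{equation}

\begin{lemma}\label{l:speed} Almost surely, for all large $N$ and all $1\le x\le N$,
\begin{itemize}
\item[a)] $T(x,x+d)>d/(e^2(1+a))$ for every $d\ge3\log N$;
\item[b)] $T(x,x+d)>2d/\sqrt N$ for every $d\ge5$.
\end{itemize}
\end{lemma}

\begin{proof} The steps of a path $z_0<\cdots<z_k$ use independent walks. Summing over paths and using (\ref{chernoff}),
\[
\EE\big[e^{-\Lambda(\theta)T(x,x+d)}\big]\le\sum_{k=1}^d\binom{d-1}{k-1}a^ke^{-\theta d}\le(1+a)^de^{-\theta d}.
\]
Therefore $\PP[T(x,x+d)\le s]\le(1+a)^de^{-J_s(d)}\le(e(1+a)s/d)^d$. It follows that a) fails with probability $O(N^{-2})$ and b) with probability $O(N^{-3/2})$. Both bounds are summable.
\end{proof}

\subsection{The initial particles}
The next three statements are proved in Section \ref{s:barrier}.

\begin{proposition}\label{p:explosion} If (\ref{nonexp}) holds, then a.s. $r_t<\infty$ for all $t$. Otherwise there is a $t<\infty$ such that $r_t=\infty$ a.s.
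\end{proposition}

Let $\psi(u):=\Lambda(I'(u))/I'(u)$ for $u>0$. This function is positive and increasing, and $\psi(u)\sim u/\log u$ as $u\to\infty$.

\begin{lemma}\label{l:slope} Under (\ref{nonexp}), the function $m$ is finite, continuous and nondecreasing on $[0,\infty)$, and locally Lipschitz on $(0,\infty)$. Moreover, $m'(t)\ge\psi(m(t)/t)$ for almost every $t$ such that $m(t)>0$.
\end{lemma}

\begin{proposition}\label{p:barrier} Under (\ref{nonexp}), for every $\delta>0$,
\[
\max\{M_t,\delta t\}=\max\{m(t),\delta t\}+O(\log t)\qquad\hbox{a.s.}
\]
\end{proposition}

\subsection{Approximation of i.i.d. sums}
We will use two classical results. Let $\Sigma_n$ be the partial sums of i.i.d. centered random vectors in $\mathbb R^d$.

\begin{itemize}
\item[(KMT)] If $d=1$ and $\EE[e^{c|\Sigma_1|}]<\infty$ for some $c>0$, there is a coupling with a Brownian motion $W$ of the same variance such that $\Sigma_n-W_n=O(\log n)$ a.s. This is due to Koml\'os, Major and Tusn\'ady \cite{kmt}.
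\item[(E)] If $\EE[e^{c\sqrt{|\Sigma_1|}}]<\infty$ for some $c>0$, there is a coupling with a Brownian motion $W$ of the same covariance such that $\Sigma_n-W_n=O(\log^2n)$ a.s. This is Einmahl's multivariate theorem \cite{einmahl} for the moment function $e^{c\sqrt x}$; see also \cite{zaitsev}.
\end{itemize}
By taking regular conditional distributions, such couplings can be realized on an extension of any probability space carrying the sums. We make these extensions without further comment.

We also use the following standard fact. For a Brownian motion $B$ and any $\delta>0$,
\begin{equation}\label{modulus}
\max_{0\le s\le s'\le t}\left(|B_{s'}-B_s|-\delta(s'-s)\right)=O(\log t)\qquad\hbox{a.s.}
\end{equation}
It follows from $\PP[\sup_s(B_s-\delta s)>x]=e^{-2\delta x}$, applied at integer starting times, and the Borel--Cantelli lemma.

\section{The renewal structure}

Let $K$ be a large constant. For $x<x'$ define the events
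\begin{align*}
F(x,x')&:=\{T(x,y)\le K(y-x)\ \hbox{ for all }x<y\le x'\},\\
G(x,x')&:=\{\tau(u,y)\ge T(u,x')+K(y-x')\ \hbox{ for all }x\le u<x'<y\},
\end{align*}
and $Q(x,x'):=F(x,x')\cap G(x,x')$. All three depend only on the walks born in $[x,x')$. Let
\[
F_x:=\bigcap_{x'>x}F(x,x'),\qquad G_x:=\bigcap_{u<x}G(u,x).
\]
We call $x$ a {\it regeneration site} if $F_x\cap G_x$ occurs, and we write $\cR$ for the set of these sites. The events $F_x$ and $G_x$ are independent.

\begin{lemma}\label{l:additive} If $x\in\cR$ and $u\le x\le y$, then $T(u,y)=T(u,x)+T(x,y)$.
\end{lemma}

\begin{proof} A path from $u$ to $y$ which avoids $x$ has a step from some $u'<x$ to some $y'>x$. Since
\[
\tau(u',y')\ge T(u',x)+K(y'-x)\ge T(u',x)+T(x,y'),
\]
this step can be replaced, at no extra cost, by a path through $x$.
\end{proof}

\begin{proposition}\label{p:mixing} If $K$ is large enough, then $\PP[F_0]>0$, $\PP[G_0]>0$, and for all $n\ge1$,
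\[
\PP[F(0,n)\setminus F_0]+\PP[G(-n,0)\setminus G_0]\le Ce^{-c\sqrt n}.
\]
\end{proposition}

This is proved in Section \ref{s:tails}. We fix such a $K$, depending only on $a$. By the ergodic theorem, $\cR$ has positive density a.s. Let $x_0<x_1<\cdots$ be its elements in $[1,\infty)$. For $j\ge1$, the $j$-th {\it block} consists of the length $x_j-x_{j-1}$ together with the walks born in $[x_{j-1},x_j)$, translated by $-x_{j-1}$. The variables
\begin{gather*}
\xi_j:=x_j-x_{j-1},\qquad\zeta_j:=T(x_{j-1},x_j),\\
\chi_j:=\max_{x_{j-1}\le n<x_j}\left(T(x_{j-1},n+1)-T(x_{j-1},n)\right)
\end{gather*}
are functions of the $j$-th block, and $\chi_j\le\zeta_j\le K\xi_j$. Let $\mathcal G_j$ be the $\sigma$-algebra generated by the trajectories of the initial particles, by $x_0$ and the walks born to its left, and by the first $j$ blocks.

\begin{proposition}\label{p:iid} The blocks are i.i.d. and independent of $\mathcal G_0$. For $n\ge1$,
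\begin{equation}\label{renewalseq}
\PP[\xi_1+\cdots+\xi_j=n\hbox{ for some }j]=\PP[Q(0,n)].
\end{equation}
\end{proposition}

\begin{proof} Let $x<x'$. Subadditivity gives $Q(x,x')\cap F_{x'}\subset F_x$. We also have $G_x\cap Q(x,x')\subset G_{x'}$, because on the former event, for $u<x$ and $y>x'$,
\begin{align*}
\tau(u,y)&\ge T(u,x)+K(y-x)\ge T(u,x)+T(x,x')+K(y-x')\\
&\ge T(u,x')+K(y-x').
\end{align*}
Iterating these two inclusions, we obtain for $z_0<\cdots<z_j$,
\begin{equation}\label{factor}
\{z_0,\ldots,z_j\in\cR\}=G_{z_0}\cap\bigcap_{i=1}^jQ(z_{i-1},z_i)\cap F_{z_j},
\end{equation}
the inclusion of the left side in the right side being immediate.

Now apply (\ref{factor}) with one more point. On the event (\ref{factor}), a site $z\in(z_{i-1},z_i)$ belongs to $\cR$ exactly when $Q(z_{i-1},z)\cap Q(z,z_i)$ occurs, and a site $z<z_0$ exactly when $G_z\cap Q(z,z_0)$ occurs. Define
\begin{align*}
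Q^*(x,x')&:=Q(x,x')\setminus\bigcup_{x<z<x'}\left(Q(x,z)\cap Q(z,x')\right),\\
G^*_x&:=G_x\setminus\bigcup_{1\le z<x}\left(G_z\cap Q(z,x)\right).
\end{align*}
Then, for $1\le z_0<\cdots<z_j$,
\[
\{x_0=z_0,\ldots,x_j=z_j\}=G^*_{z_0}\cap\bigcap_{i=1}^jQ^*(z_{i-1},z_i)\cap F_{z_j}.
\]
The events on the right depend on disjoint families of walks, and $\PP[F_{z_j}]=\PP[F_{z_0}]$. Let $E_0$ be an event determined by the initial particles and the walks born to the left of $z_0$. For $i\ge1$ let $E_i$ be determined by the walks born in $[z_{i-1},z_i)$. We get
\[
\PP\Big[\bigcap_{i=0}^j\left(\{x_i=z_i\}\cap E_i\right)\Big]=\PP[\{x_0=z_0\}\cap E_0]\prod_{i=1}^j\PP[Q^*(z_{i-1},z_i)\cap E_i].
\]
By translation invariance this proves the first assertion. Conditioning on $\{x_0=1\}=\{1\in\cR\}$, we see that the left side of (\ref{renewalseq}) equals $\PP[1+n\in\cR\,|\,1\in\cR]$. By (\ref{factor}) this is $\PP[Q(0,n)]$.
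\end{proof}

The following tail estimates are also proved in Section \ref{s:tails}.

\begin{proposition}\label{p:tails} There are constants $c,C$ such that
\begin{itemize}
\item[a)] $\PP[\xi_1>n]\le Ce^{-c\sqrt n}$ for all $n\ge1$;
\item[b)] $\PP[\chi_1\ge\ell^2]\ge e^{-C\ell}$ for all integers $\ell\ge1$.
\end{itemize}
\end{proposition}

\section{Limit theorems}

In this section $\eta$ satisfies (\ref{nonexp}), and we define
\begin{equation}\label{constants}
v:=\frac{\EE[\xi_1]}{\EE[\zeta_1]},\qquad\sigma^2:=\frac{\EE[(\xi_1-v\zeta_1)^2]}{\EE[\zeta_1]}.
\end{equation}
The law of $T(x,y)$ has no atoms for $x<y$, so $\xi_1\ne v\zeta_1$ a.s. and $\sigma>0$. We prove our results with these constants. They coincide with those of \cite{cqr}, since both central limit theorems apply to finite initial conditions. Given a standard Brownian motion $B$, we write
\[
f(t):=vt+\sigma B_t .
\]

\subsection{Brownian approximation of the blocks}
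Under exponential moment assumptions, the analogue of the next lemma with error $O(\log n)$ follows from the work of Merlev\`ede and Rio \cite{mr} and of Bashtova and Shashkin \cite{bs}. Like them, we start by approximating the two coordinates jointly.

\begin{lemma}\label{l:cumulative} Let $(\hat\zeta_n,\hat\xi_n)$ be the partial sums of i.i.d. copies of $(\zeta_1,\xi_1)$. There is a standard Brownian motion $B$ such that $\hat\xi_n=f(\hat\zeta_n)+O(\log^2n)$ a.s.
\end{lemma}

\begin{proof} By Proposition \ref{p:tails} a) and (E), there is a planar Brownian motion $(U,W)$ with drift $(\EE[\zeta_1],0)$ and with the covariance of $(\zeta_1,\xi_1-v\zeta_1)$, such that
\[
\hat\zeta_n=U(n)+O(\log^2n),\qquad\hat\xi_n-v\hat\zeta_n=W(n)+O(\log^2n).
\]
Let $\rho_k$ be the hitting time of the integer $k\ge0$ by $U$. By the strong Markov property, the sequence $(\rho_k,W(\rho_k))$ has i.i.d. increments. The variable $\rho_1$ has mean $1/\EE[\zeta_1]$ and an exponential tail. So $W(\rho_1)$ has mean $0$ and variance $\sigma^2$, by Wald's identities. It has an exponential tail too, since
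\[
\PP[|W(\rho_1)|>x]\le\PP[\rho_1>x]+\PP\Big[\max_{s\le x}|W(s)|>x\Big].
\]
By (KMT) there is a standard Brownian motion $B$ with $W(\rho_k)=\sigma B_k+O(\log k)$.

Take $k=\lfloor\hat\zeta_n\rfloor$. Then $k$ and $\rho_k$ are $O(n)$, and $U(\rho_k)-U(n)=O(\log^2n)$. Since $U$ has positive drift, (\ref{modulus}) gives $\rho_k-n=O(\log^2n)$. Applying (\ref{modulus}) to $W$ and to $B$, we conclude that
\[
\hat\xi_n-v\hat\zeta_n=W(\rho_k)+O(\log^2n)=\sigma B_{\hat\zeta_n}+O(\log^2n).\qedhere
\]
\end{proof}

\subsection{Reflection on the initial particles}

\begin{proposition}\label{p:reflection} There is a standard Brownian motion $B$ such that a.s., as $t\to\infty$,
\[
r_t=f(t)+\sup_{0\le s\le t}\left(M_s-f(s)\right)+O(\log^2r_t).
\]
\end{proposition}

\begin{proof} Let $A_j:=T_{x_j}$ be the time at which the front reaches $x_j$. It is $\mathcal G_j$-measurable by (\ref{variational}), it tends to infinity by Proposition \ref{p:explosion}, and by (\ref{subadd}),
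\begin{equation}\label{arrival}
0\le A_j-A_{j-1}\le\zeta_j .
\end{equation}
In particular $A_j=O(j)$. We also have $x_j=O(j)$ and, by Proposition \ref{p:tails} a) and the Borel--Cantelli lemma,
\begin{equation}\label{maxblock}
\max_{i\le j+1}(\xi_i+\zeta_i)=O(\log^2j).
\end{equation}

\smallskip\noindent{\it Step 1: discarding blocks.} Define a clock $S_j$ by $S_0:=A_0$ and
\[
e_j:=1(S_{j-1}\le A_{j-1}),\qquad S_j:=S_{j-1}+e_j\zeta_j,\qquad j\ge1.
\]
We say that block $j$ is {\it kept} if $e_j=1$, and {\it discarded} otherwise. Block $1$ is kept. Since $A_j\to\infty$, infinitely many blocks are kept. The variable $e_j$ is $\mathcal G_{j-1}$-measurable, while block $j$ is independent of $\mathcal G_{j-1}$. Decomposing according to the index of the $n$-th kept block, we see that this block has the law of block $1$ and is independent of the earlier kept blocks. So the kept blocks are i.i.d. Let $B$ be the Brownian motion which Lemma \ref{l:cumulative} associates to them. Then
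\begin{equation}\label{kept}
\sum_{i=1}^je_i\xi_i=f(S_j-A_0)+O(\log^2j).
\end{equation}

Put $D_j:=S_j-A_j$. By (\ref{arrival}), we have $D_{j-1}\le D_j\le\zeta_j$ if block $j$ is kept, and $-\zeta_j\le D_j\le D_{j-1}$ if it is discarded. By induction,
\begin{equation}\label{lag}
|D_j|\le\max_{i\le j}\zeta_i=O(\log^2j).
\end{equation}
Consider the nondecreasing sequence
\[
L_j:=x_0+\sum_{i=1}^j(1-e_i)\xi_i=x_j-\sum_{i=1}^je_i\xi_i .
\]
For $A_i\le s<A_{i+1}$ we have $x_i\le r_s<x_{i+1}$. Hence (\ref{modulus}) and (\ref{arrival})--(\ref{lag}) give
\begin{equation}\label{decomp}
r_s=f(s)+L_i+O(\log^2j),\qquad\hbox{uniformly in }0\le i\le j,\ A_i\le s<A_{i+1}.
\end{equation}

Given a large $t$, let $j$ be such that $A_j\le t<A_{j+1}$. Since $j\le r_t$, it remains to prove that
\begin{equation}\label{skorokhod}
L_j=\sup_{s\le t}\left(M_s-f(s)\right)+O(\log^2j).
\end{equation}
The supremum is at most $L_j+O(\log^2j)$, by (\ref{decomp}), the inequality $M_s\le r_s$ and the monotonicity of $L$. Here the times $s<A_0$ contribute only $O(1)$.

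\smallskip\noindent{\it Step 2: blocks are discarded only when the front is close to $M$.} We prove the opposite inequality in (\ref{skorokhod}). If the first $j$ blocks are all kept, then $L_j=x_0$, and it suffices to note that the supremum is nonnegative. Otherwise, let $q\le j$ be the index of the last discarded block among them, and let $p<q$ be the index of the last kept block before $q$. Then $S_q-S_{p-1}=\zeta_p$, so by (\ref{lag}),
\begin{equation}\label{short}
A_q-A_{p-1}=O(\log^2j).
\end{equation}
Block $p$ is kept and block $p+1$ is not, so $D_{p-1}\le0<D_p$. This implies $A_p-A_{p-1}<\zeta_p$. Together with (\ref{arrival}) and Lemma \ref{l:additive}, it yields
\begin{equation}\label{pushed}
A_q<A_{p-1}+T(x_{p-1},x_q).
\end{equation}
By (\ref{variational}), $A_q=H_k+T(k,x_q)$ for some $1\le k\le x_q$. If $k\le x_{p-1}$, Lemma \ref{l:additive} would give
\[
A_q=H_k+T(k,x_{p-1})+T(x_{p-1},x_q)\ge A_{p-1}+T(x_{p-1},x_q),
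\]
contradicting (\ref{pushed}). Hence $k>x_{p-1}$, and $A_{p-1}\le T_k\le H_k\le A_q$. By (\ref{short}) we get $T(k,x_q)=O(\log^2j)$. Lemma \ref{l:speed} a), with $N=x_j$, then shows that $x_q-k=O(\log^2j)$. Since $M_{A_q}\ge k$, we obtain from (\ref{decomp}) at $s=A_q\le t$ that
\[
L_j=L_q=x_q-f(A_q)+O(\log^2j)\le M_{A_q}-f(A_q)+O(\log^2j).
\]
This proves (\ref{skorokhod}).
\end{proof}

\subsection{Strong approximation}
We prove Theorem \ref{t:strong}, with the Brownian motion of Proposition \ref{p:reflection}. Let $\bar M_s:=\max\{M_s,vs/2\}$ and $\bar m(s):=\max\{m(s),vs/2\}$. Almost surely $\sup_s(vs/2-f(s))<\infty$. So replacing $M$ by $\bar M$ in Proposition \ref{p:reflection}, or $m$ by $\bar m$ in (\ref{zdef}), changes the supremum by $O(1)$. By Proposition \ref{p:barrier},
\[
r_t=Z_t+O(\log t+\log^2r_t).
\]
Along the times $t$ with $m(t)\le t^4$ we have $Z_t=O(t^4)$. Hence $r_t=O(t^4)$, and the error is $O(\log^2t)$.

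Now let $t$ be large with $m(t)>t^4$. We will show that both $Z_t$ and $r_t$ are $m(t)+O(\log t)$. First we claim that
\begin{equation}\label{steep}
m(t)-\bar m(s)\ge\sqrt{m(t)}\,(t-s),\qquad0\le s\le t .
\end{equation}
If $\bar m(s)\le m(t)/2$, this holds because $\sqrt{m(t)}\ge2t$. Otherwise $\bar m=m\ge m(t)/2$ on $[s,t]$. Lemma \ref{l:slope} then gives $m'\ge\psi(m(t)^{3/4}/2)\ge\sqrt{m(t)}$ almost everywhere on this interval, which proves (\ref{steep}).

From (\ref{steep}) and (\ref{modulus}),
\[
0\le Z_t-m(t)=\max_{s\le t}\big(f(t)-f(s)-m(t)+m(s)\big)=O(\log t).
\]
By Proposition \ref{p:barrier}, there is an a.s. finite $\Gamma$, not depending on $t$, such that $r_t\ge M_t\ge m(t)-\Gamma\log t$ and $M_s\le\bar m(s)+\Gamma\log t$ for all $s\le t$. Let $n=r_t$. By (\ref{variational}) there is a $k\le n$ such that $s:=H_k$ satisfies $s+T(k,n)\le t$. Then by (\ref{steep}),
\[
k\le M_s\le m(t)+\Gamma\log t-\sqrt{m(t)}\;T(k,n).
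\]
Suppose that $n\ge m(t)+\Gamma\log t+5$. Then $d:=n-k$ satisfies $d\ge5$ and $T(k,k+d)\le d/\sqrt{m(t)}$. For large $t$ this contradicts Lemma \ref{l:speed} b) with $N=\lceil2m(t)\rceil$. So $r_t=m(t)+O(\log t)$, and Theorem \ref{t:strong} is proved.\qed

\subsection{Law of large numbers}
We prove parts a) and b) of Corollary \ref{c:phases}. For $\theta>0$ let $u_\theta:=2\sinh\theta>v_\theta$ and
\[
I_\theta(u):=I(u)-\theta u+\Lambda(\theta).
\]
This function is smooth, strictly convex and nonnegative, and vanishes only at $u_\theta$. The inequality in (\ref{barrier}) can be written as
\begin{equation}\label{tilted}
\theta(x-v_\theta t)+tI_\theta\Big(\frac{x+n}t\Big)\le\log\eta_n-\theta n .
\end{equation}
It holds for some $n$ if $0\le x<m(t)$, and for no $n$ if $x>m(t)$.

If $\theta>\theta_*$, the right side of (\ref{tilted}) is bounded above, so $m(t)\le v_\theta t+O(1)$. This gives $Z_t\le\max\{v,v_\theta\}t+o(t)$. If $0<\theta<\theta_*$, the right side is nonnegative for infinitely many $n$. For these $n$, (\ref{tilted}) holds with $t=n/(u_\theta-v_\theta)$ and $x=v_\theta t$, so that $\limsup_t m(t)/t\ge v_\theta$. Since $Z_t\ge\max\{f(t),m(t)\}$, part a) follows from Theorem \ref{t:strong}.

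If $\theta_*<\theta_c$, choose $\theta\in(\theta_*,\theta_c)$. The bound $m(t)\le v_\theta t+O(1)$ shows that the maximum in (\ref{zdef}) is a.s. bounded, which is the first claim of b). Suppose next that $\log\eta_n=\theta n+O(1)$ with $\theta>\theta_c$. Then (\ref{tilted}) gives $m(t)=v_\theta t+O(1)$, where for the lower bound we take $n=\lfloor(u_\theta-v_\theta)t\rfloor$. Since $v_\theta>v$, (\ref{modulus}) implies $Z_t=m(t)+O(\log t)$. This is the second claim.\qed

\subsection{Central limit theorem and critical fluctuations}
Let $g(t):=m(t)-vt$ and $b_n:=\log\eta_n-\theta_cn$.

\begin{lemma}\label{l:window} In $[-\infty,\infty]$ we have
\[
\limsup_{t\to\infty}\frac{g(t)}{\sqrt t}=\frac{\sqrt w}{\theta_c}\limsup_{n\to\infty}\frac{b_n}{\sqrt n},\qquad
\liminf_{t\to\infty}\frac{g(t)}{\sqrt t}\ge\frac{\sqrt w}{\theta_c}\liminf_{n\to\infty}\frac{b_n}{\sqrt n}.
\]
\end{lemma}

\begin{proof} Fix $z\in\mathbb R$. For $\theta=\theta_c$ and $x=vt+z\sqrt t$, (\ref{tilted}) reads
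\begin{equation}\label{tilted2}
\theta_cz\sqrt t+tI_{\theta_c}\big(v+z/\sqrt t+n/t\big)\le b_n .
\end{equation}
Since $u_{\theta_c}=v+w$, the second term is $O(1)$ when $|n-wt|\le1$. Taking $t=n/w$ gives the lower bound on the upper limit. Taking $n=\lfloor wt\rfloor$ gives the lower bound on the lower limit.

For the remaining inequality we may assume $\limsup_n b_n/\sqrt n<\infty$. If $z<\limsup_t g(t)/\sqrt t$, then (\ref{tilted2}) holds along a sequence $t\to\infty$, with some $n=n(t)$. Along this sequence,
\[
I_{\theta_c}\big(v+z/\sqrt t+n/t\big)\le Ct^{-1/2}\big(1+\sqrt{n/t}\,\big).
\]
The function $I_{\theta_c}$ grows at least linearly and vanishes only at $v+w$, so $n/t\to w$. Now (\ref{tilted2}) gives $\limsup_n b_n/\sqrt n\ge\theta_cz/\sqrt w$.
\end{proof}

Put $W^\epsilon_t:=\epsilon^{1/2}B_{t/\epsilon}$, a standard Brownian motion, and $g_\epsilon(t):=\epsilon^{1/2}g(t/\epsilon)$. By Theorem \ref{t:strong}, a.s. and locally uniformly in $t$,
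\begin{equation}\label{scaled}
B^\epsilon_t=\sigma W^\epsilon_t+\max_{s\le t}\left(g_\epsilon(s)-\sigma W^\epsilon_s\right)+o(1)\qquad\hbox{as }\epsilon\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:clt}] Assume c). By Lemma \ref{l:window}, for each $z>0$ there is a $C_z$ such that $g(s)\le C_z-z\sqrt s$ for all $s\ge0$. The maximum in (\ref{scaled}) is nonnegative, nondecreasing in $t$, and at most
\[
\epsilon^{1/2}C_z+\max_{s\le t}\left(-z\sqrt s-\sigma W^\epsilon_s\right).
\]
The law of the last term does not depend on $\epsilon$, and this term tends to $0$ as $z\to\infty$, by continuity of Brownian paths. So the maximum in (\ref{scaled}) tends to $0$ in probability, and a) follows. Clearly a) implies b).

Suppose that c) fails. By Lemma \ref{l:window}, $\limsup_t g(t)/\sqrt t>-\infty$. Then there are times $t_j\to\infty$ with
\[
\max_{s\le t_j}g(s)-g(t_j)\le C\sqrt{t_j}.
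\]
Indeed, if $g$ is bounded above we choose $t_j$ with $g(t_j)\ge-C\sqrt{t_j}$, and otherwise we choose times at which $g$ equals its running maximum. At these times,
\[
0\le Z_{t_j}-m(t_j)\le C\sqrt{t_j}+2\sigma\max_{s\le t_j}|B_s| .
\]
By Theorem \ref{t:strong}, the variables $(r_{t_j}-m(t_j))/\sqrt{t_j}$ are tight, and all their limit laws are supported on $[0,\infty)$. If b) held, the numbers $(c_{t_j}-m(t_j))/\sqrt{t_j}$ would be bounded. Along a subsequence, one of these limit laws would then be a non-degenerate Gaussian law. This is impossible, so b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:phases} c) and d)] If $b_n/\sqrt n\to b$, Lemma \ref{l:window} shows that $g_\epsilon(s)\to b\,\theta_c^{-1}\sqrt{ws}$ locally uniformly. Part c) follows from (\ref{scaled}) and, for $b=0$, from L\'evy's identity. If $\theta<\theta_c$, every $\eta\in\mathbb S'_\theta$ satisfies (\ref{criterion}). If $\theta\ge\theta_c$, then $\mathbb S'_\theta$ contains the configuration $\eta_n=\lceil e^{\theta_cn}/(n+1)^2\rceil$, for which the limit is $\sigma|B|$. This proves d).
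\end{proof}

\subsection{Optimality of the error}
We prove Theorem \ref{t:optimal}. Assume (\ref{criterion}). We first show that for some $c>0$ depending only on $a$, a.s.
\begin{equation}\label{halts}
T_{n+1}-T_n\ge c\log^2T_{n+1}\qquad\hbox{for infinitely many }n.
\end{equation}
In the coupling of Theorem \ref{t:strong} we have $r_s\ge f(s)-O(\log^2s)$. On the other hand $M_s\le\bar m(s)+O(\log s)$, and $(\bar m(s)-vs)/\sqrt s\to-\infty$ by Lemma \ref{l:window}. Also $A_N/N\to\EE[\zeta_1]$ a.s., because $r_t/t\to v$. By Brownian scaling, the event
\[
\{r_s>M_s\hbox{ for all }s\in[A_N,A_{2N}]\}
\]
therefore has probability tending to $1$ as $N\to\infty$.

On this event $T_k<H_k$ for all $x_N\le k\le x_{2N}$. By (\ref{subadd}), every minimizer $k$ in (\ref{variational}) satisfies $T_k=H_k$. So for $n\le x_{2N}$ the minimizers lie to the left of $x_N$, and Lemma \ref{l:additive} gives
\[
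T_n=A_{j-1}+T(x_{j-1},n),\qquad N<j\le2N,\quad x_{j-1}\le n\le x_j .
\]
Thus each $\chi_j$ with $N<j\le2N$ equals $T_{n+1}-T_n$ for some $n\in[x_N,x_{2N})$. By Propositions \ref{p:iid} and \ref{p:tails} b),
\[
\PP\Big[\max_{N<j\le2N}\chi_j<\ell^2\Big]\le\exp\left(-Ne^{-C\ell}\right),
\]
which tends to $0$ for $\ell=\lfloor(\log N)/(2C)\rfloor$. So with probability tending to $1$, the inequality in (\ref{halts}) holds for some $n\ge N$. This proves (\ref{halts}).

The statement (\ref{halts}) concerns only the law of the front, so it holds in any coupling with a Brownian motion $B$. By (\ref{zdef}) and (\ref{modulus}),
\[
Z_{T_{n+1}}-Z_{T_n}\ge f(T_{n+1})-f(T_n)\ge\frac v2(T_{n+1}-T_n)-O(\log T_{n+1}).
\]
The front is constant on $[T_n,T_{n+1})$, while $Z$ and $f$ are continuous. Hence Theorem \ref{t:optimal} holds with the constant $cv/4$.\qed

\section{Tails of the regeneration blocks}\label{s:tails}

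This section involves only the walks $Y_{x,i}$, and all its constants depend only on $a$.

\subsection{Bounds on $T$}
The variable $T(0,n)$ has a polynomial tail, because few walks are available at the start. We therefore estimate only the second half of the passage.

\begin{lemma}\label{l:slowdown} There is a $K_0\ge1$ such that for all $n\ge1$,
\[
\PP\left[T(0,n)-T(0,\lfloor n/2\rfloor)>K_0n\right]\le Ce^{-c\sqrt n}.
\]
\end{lemma}

\begin{proof} We may assume $n\ge16$. Let $\ell_0$ be the power of $2$ in $(\sqrt n/2,\sqrt n]$, and let $n'$ be the least multiple of $\ell_0$ with $n'\ge n$. It suffices to bound $T(0,n')-T(0,\ell_0)$.

Consider the dyadic intervals $[k\ell,(k+1)\ell]\subset[\ell_0,n']$, with $\ell\in\{1,2,4,\ldots,\ell_0\}$. Call such an interval {\it good} if $\tau(u,(k+1)\ell)\le\ell^2$ for some $u\in((k-1)\ell,k\ell]$, and {\it bad} otherwise. For a good interval, since $T(0,u)\le T(0,k\ell)$,
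\begin{equation}\label{good}
T(0,(k+1)\ell)-T(0,k\ell)\le\ell^2 .
\end{equation}
We have $\inf_\ell\PP[h_{2\ell}\le\ell^2]>0$. So there is a $\gamma>0$ such that an interval of length $\ell$ is bad with probability at most $e^{-2\gamma\ell}$. For each $\ell$ there are at most $n$ intervals, and they are bad independently of each other. The number $N_\ell$ of bad intervals of length $\ell$ thus satisfies $\EE[e^{\gamma\ell N_\ell}]\le\exp(ne^{-\gamma\ell})$. By Markov's inequality and a union bound, outside an event of probability at most $2ne^{-\gamma\sqrt n}$,
\[
N_{\ell_0}=0,\qquad\hbox{and}\qquad\ell N_\ell\le\gamma^{-1}ne^{-\gamma\ell}+\sqrt n\quad\hbox{for all }\ell .
\]

When this holds, each unit interval of $[\ell_0,n']$ lies in a smallest good dyadic interval. The intervals so obtained cover $[\ell_0,n']$, and each of them has length $1$ or has a bad half. By (\ref{good}) and the monotonicity of $T(0,\cdot)$,
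\[
T(0,n')-T(0,\ell_0)\le n+\sum_\ell(2\ell)^2N_\ell\le n+\frac{4n}\gamma\sum_\ell\ell e^{-\gamma\ell}+8\ell_0\sqrt n\le K_0n .\qedhere
\]
\end{proof}

\subsection{Bounds on $F$}
Let $K\ge2K_0$. On $F(0,k-1)\setminus F(0,k)$ we have $T(0,k)>Kk$ and $T(0,\lfloor k/2\rfloor)\le Kk/2$. By Lemma \ref{l:slowdown},
\begin{equation}\label{fbound}
\PP[F(0,n)\setminus F_0]\le\sum_{k>n}Ce^{-c\sqrt k}\le Ce^{-c\sqrt n},
\end{equation}
with constants not depending on $K$. Choose $n$ so that the right side is less than $1/4$. For this $n$ and all large $K$ we have $\PP[F(0,n)]>3/4$, and hence $\PP[F_0]>1/2$. This proves the assertions of Proposition \ref{p:mixing} about $F$. From now on $K$ is fixed.

\subsection{Bounds on $G$}
For $u<0$ and $1\le i\le a$, define the {\it delay}
\[
\Delta_{u,i}:=\tau_i(u,0)-T(u,0)\ge0 .
\]

\begin{lemma}\label{l:delay} For all $n\ge1$ and $s\ge0$,
\[
\PP[\Delta_{-n,i}\le s]\le Ce^{-c\sqrt n}+e^{-cn^2/(n+s)}.
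\]
\end{lemma}

\begin{proof} Let $u=-n$ and $z=u+\lfloor n/2\rfloor$. By Lemma \ref{l:slowdown}, outside an event of probability $Ce^{-c\sqrt n}$,
\[
T(u,0)\le T(u,z)+K_0n\le\tau_i(u,z)+K_0n .
\]
In that case $\Delta_{u,i}\ge\tau_i(u,0)-\tau_i(u,z)-K_0n$. The difference $\tau_i(u,0)-\tau_i(u,z)$ has the law of $h_{\lceil n/2\rceil}$. Since $I(y)\ge cy^2$ on $[0,1]$, (\ref{chernoff}) shows that it is at most $s+K_0n$ with probability at most $e^{-cn^2/(n+s)}$.
\end{proof}

Let $\mathcal H$ be the $\sigma$-algebra generated by the walks born at negative sites, each stopped when it hits $0$. The delays are $\mathcal H$-measurable. Given $\mathcal H$, the continuations of these walks are independent copies of $X$. The event $G_0$ occurs if and only if none of the events
\[
V_{u,i}:=\{\Delta_{u,i}+\tau_i(u,y)-\tau_i(u,0)<Ky\hbox{ for some }y\ge1\}
\]
occurs, for $u<0$ and $1\le i\le a$. The same is true of $G(-n,0)$, with $u$ restricted to $[-n,0)$.

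Fix $\theta>0$ so small that $\delta:=\theta-K\Lambda(\theta)>0$. If $\Delta+h_y<Ky$ for some $y\ge1$, the martingale $e^{\theta X_t-t\Lambda(\theta)}$ exceeds $e^{\delta+\Lambda(\theta)\Delta}$ at time $h_y$. By the maximal inequality,
\[
\PP[V_{u,i}\,|\,\mathcal H]\le e^{-\delta-\Lambda(\theta)\Delta_{u,i}}.
\]
Lemma \ref{l:delay} with $s=n$ gives $\EE[e^{-\Lambda(\theta)\Delta_{-n,i}}]\le Ce^{-c\sqrt n}$. Summing over $u<-n$, we obtain $\PP[G(-n,0)\setminus G_0]\le Ce^{-c\sqrt n}$. It also follows that $\sum_{u,i}e^{-\Lambda(\theta)\Delta_{u,i}}<\infty$ a.s., so
\[
\PP[G_0\,|\,\mathcal H]\ge\prod_{u,i}\left(1-e^{-\delta-\Lambda(\theta)\Delta_{u,i}}\right)>0\qquad\hbox{a.s.}
\]
This completes the proof of Proposition \ref{p:mixing}.\qed

\subsection{Bounds on $\xi$}
We prove Proposition \ref{p:tails} a). Let $q_0:=1$ and $q_n:=\PP[Q(0,n)]$. For $n\ge2$ and $k=\lfloor n/2\rfloor$,
\[
F_0\cap G_n\subset Q(0,n)\subset F(0,k)\cap G(k,n),
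\]
and the last two events are independent. By Proposition \ref{p:mixing},
\[
|q_n-q_\infty|\le Ce^{-c\sqrt n},\qquad q_\infty:=\PP[F_0]\,\PP[G_0]>0 .
\]

Fix $0<c'<c$. Let $\mathcal A$ be the space of power series $\sum_{n\ge0}\alpha_nz^n$ with finite norm $\sum_n|\alpha_n|e^{c'\sqrt n}$. The weight is submultiplicative, so $\mathcal A$ is a commutative unital Banach algebra. It is generated by the element $z$, whose spectral radius is $1$. Its characters are therefore the evaluations at points of the closed unit disc. By Gelfand's theorem \cite{grs}, an element of $\mathcal A$ with no zero in this disc is invertible in $\mathcal A$.

The series $\Phi(z):=1+\sum_{n\ge1}(q_n-q_{n-1})z^n$ belongs to $\mathcal A$, and $\Phi(1)=q_\infty\ne0$. By (\ref{renewalseq}), $\sum_nq_nz^n=(1-\EE[z^{\xi_1}])^{-1}$ for $|z|<1$. Thus
\[
\Phi(z)\left(1-\EE[z^{\xi_1}]\right)=1-z .
\]
This identity extends by continuity to $|z|\le1$, so $\Phi$ has no zero in the closed disc. Hence $1/\Phi(z)=\sum_{n\ge0}\PP[\xi_1>n]z^n$ belongs to $\mathcal A$, which gives the required bound.\qed

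\subsection{Bounds on $\chi$}
We prove Proposition \ref{p:tails} b). Consider the independent events
\begin{align*}
E'&:=\{\tau(u,\ell+1)\ge T(u,0)+2\ell^2\hbox{ for all }u<0\},\\
E''&:=\{\tau(0,\ell)\le\ell^2\}\cap\{\tau(u,\ell+1)\ge2\ell^2\hbox{ for all }0\le u\le\ell\}.
\end{align*}
On $E'\cap E''$, for every $z\le0$ we have $T(z,\ell)\le T(z,0)+\ell^2$ and
\[
T(z,\ell+1)=\min_{z\le u\le\ell}\left(T(z,u)+\tau(u,\ell+1)\right)\ge T(z,0)+2\ell^2 .
\]
Here we used subadditivity for $u<0$ and monotonicity for $u\ge0$. So on this event,
\begin{equation}\label{halt}
T(z,\ell+1)-T(z,\ell)\ge\ell^2\qquad\hbox{for all }z\le0 .
\end{equation}

By the reflection principle and the local limit theorem,
\[
\PP[h_d>2\ell^2]=\PP[-d\le X_{2\ell^2}<d]\ge cd/\ell,\qquad1\le d\le\ell+1 .
\]
The event $E''$ occurs if $Y_{0,1}$ reaches $\ell$ by time $\ell^2$ and then needs a further time at least $2\ell^2$ to reach $\ell+1$, while every other walk born in $[0,\ell]$ needs time at least $2\ell^2$ to reach $\ell+1$. Therefore, by Stirling's formula,
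\[
\PP[E'']\ge\frac c\ell\prod_{d=1}^{\ell+1}\Big(\frac{cd}\ell\Big)^a\ge e^{-C\ell}.
\]

Let $N$ be the number of pairs $(u,i)$ with $u<0$ and $\Delta_{u,i}\le2\ell^2$. By Lemma \ref{l:delay}, $\EE[N]\le C\ell$. The event $E'$ occurs if each of these $N$ walks, after hitting $0$, needs time at least $2\ell^2$ to reach $\ell+1$. So $\PP[E'\,|\,\mathcal H]\ge e^{-CN}$, and Jensen's inequality gives $\PP[E']\ge e^{-C\ell}$.

Suppose that the translate of $E'\cap E''$ by some $y\ge x_0$ occurs. By (\ref{halt}) and Lemma \ref{l:additive}, the block $j$ with $x_{j-1}\le y+\ell<x_j$ has $\chi_j\ge\ell^2$. We compare the density of such sites $y$, given by the ergodic theorem, with the density of the sites covered by such blocks, given by the law of large numbers. This yields
\[
e^{-C\ell}\le\PP[E'\cap E'']\le\frac{\EE[\xi_11(\chi_1\ge\ell^2)]}{\EE[\xi_1]}\le C\,\PP[\chi_1\ge\ell^2]^{1/2},
\]
where the last step uses the Cauchy--Schwarz inequality and part a). The proof of Proposition \ref{p:tails} is complete.\qed

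\section{Non-explosion and the barrier}\label{s:barrier}

By (\ref{chernoff}), condition (\ref{nonexp}) implies
\begin{equation}\label{summable}
\sum_{n\ge0}\eta_ne^{-J_t(n)}<\infty\qquad\hbox{for every }t>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:explosion}] Under (\ref{nonexp}), by (\ref{chernoff}) and (\ref{summable}), only finitely many initial particles visit the site $1$ by time $t$. So $M_t<\infty$. By Lemma \ref{l:speed}, $T(k,n)\to\infty$ as $n\to\infty$ for each $1\le k\le M_t$. Now (\ref{variational}) gives $r_t<\infty$.

If (\ref{nonexp}) fails, there is a $\delta>0$ such that $\eta_n\ge(\delta n)^n$ for infinitely many $n$. Take $t=2/\delta$. Since $\PP[X_t=d]\ge e^{-2t}(t/d)^d$, we have $\sum_n\eta_n\PP[X_t=n+k]=\infty$ for each $k\ge1$. The initial particles are independent, so $M_t=\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:slope}] For each $n$ with $\eta_n\ge2$, define $y_n(t)>0$ by $J_t(y_n(t))=\log\eta_n$. Then $m(t)$ is the supremum of $0$ and the numbers $y_n(t)-n$. We have $\partial_yJ_t(y)=I'(y/t)$ and $\partial_tJ_t(y)=-\Lambda(I'(y/t))$. So $y_n$ is smooth and increasing, with
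\[
y_n'(t)=\psi(y_n(t)/t),
\]
and $y_n(t)\to0$ as $t\to0$. By (\ref{summable}), for each $t$ we have $y_n(t)<n$ for all but finitely many $n$. Hence, on any bounded interval, $m$ is the maximum of $0$ and finitely many of the functions $y_n-n$. All the assertions follow, since $y_n(t)\ge m(t)$ for a maximizing $n$ and $\psi$ is increasing.
\end{proof}

For the last proof we need two estimates on a single walk. By convexity and the inequality $I'(u)\ge\log(1+u/2)$,
\begin{equation}\label{convex}
e^{J_t(y+d)-J_t(y)}\ge\Big(1+\frac y{2t}\Big)^d,\qquad y,d\ge0 .
\end{equation}
Next, for all large integers $y$ and all $t>0$,
\begin{equation}\label{local}
\PP[X_t=y]\ge c\,(y+t)^{-1/2}e^{-J_t(y)}.
\end{equation}
To see this, tilt the law of $X_t$ with the parameter $I'(y/t)$. The tilted law has mean $y$ and variance $s^2=\sqrt{y^2+4t^2}$, and Fourier inversion gives
\[
e^{J_t(y)}\PP[X_t=y]=\frac1{2\pi}\int_{-\pi}^\pi\exp\left\{s^2(\cos\varphi-1)+iy(\sin\varphi-\varphi)\right\}d\varphi .
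\]
Substitute $\varphi=z/s$ and note that $y\le s^2\le2(y+t)$. By dominated convergence, $s$ times the right side tends to $(2\pi)^{-1/2}$ along any sequence with $s\to\infty$. This proves (\ref{local}).

\begin{proof}[Proof of Proposition \ref{p:barrier}] Let $\bar m(t):=\max\{m(t),\delta t\}$. By Lemma \ref{l:slope}, $\bar m'\ge\min\{\delta,\psi(\delta)\}$ almost everywhere. So for each integer $k\ge1$ there is a unique $t_k$ with $\bar m(t_k)=k$, and
\[
t_k\to\infty,\qquad t_k\le k/\delta,\qquad t_{k+1}-t_k\le C .
\]
Let $d_k$ be the least integer such that
\[
\Big(1+\frac k{4t_k}\Big)^{d_k-2}\ge k^3 .
\]
Since $k/t_k\ge\delta$, we have $d_k=O(\log k)$. Along the $k$ with $k>t_k^2$ we have $k/t_k>\sqrt k$, and so $d_k=O(1)$. Together these bounds give
\begin{equation}\label{dk}
d_k=O(\log t_k).
\end{equation}

Let $k$ be large and write $t=t_k$, $d=d_k$. Since $m(t)\le k$, we have $\log\eta_n\le J_t(k+n)$ for all $n$. By (\ref{chernoff}) and (\ref{convex}),
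\begin{align*}
\PP[M_t\ge k+d]&\le\sum_{n\ge0}\eta_ne^{-J_t(k+n+d)}\le\sum_{n\ge0}\Big(1+\frac{k+n}{2t}\Big)^{-d}\\
&\le k^{-3}\sum_{n\ge0}\frac{4t^2}{(k+n)^2}\le Ck^{-2}.
\end{align*}
Suppose in addition that $m(t)=k$. By the proof of Lemma \ref{l:slope}, $\log\eta_n=J_t(k+n)$ for some $n$. Put $y:=k+n-d\ge k/2$. By (\ref{convex}) and (\ref{local}),
\[
\eta_n\PP[X_t=y]\ge c\,(y+t)^{-1/2}\Big(1+\frac y{2t}\Big)^d\ge c\,(y+t)^{-1/2}\,\frac{y+t}{2t}\,k^3\ge ck^2 .
\]
The $\eta_n$ particles starting at $-n$ are independent, so $\PP[M_t<k-d]\le e^{-ck^2}$.

By the Borel--Cantelli lemma, a.s. for all large $k$ we have $M_{t_k}\le k+d_k$, and also $M_{t_k}\ge k-d_k$ whenever $m(t_k)=k$.

Now let $t$ be an arbitrary large time. For $k=\lceil\bar m(t)\rceil$ we have $t\le t_k\le t+C$. So (\ref{dk}) gives $M_t\le\bar m(t)+O(\log t)$, which is the upper bound. The lower bound is trivial if $m(t)<\delta t+1$. Otherwise let $k=\lfloor m(t)\rfloor$. Then $t_k\le t$ and $k>\delta t\ge\delta t_k$, so $m(t_k)=k$. Therefore $M_t\ge k-d_k\ge m(t)-O(\log t)$.
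\end{proof}

\begin{thebibliography}{99}

\bibitem{amp} O. S. M. Alves, F. P. Machado and S. Yu. Popov, {\it The shape theorem for the frog model}, Ann. Appl. Probab. {\bf 12} (2002), 533--546.

\bibitem{bs} E. Bashtova and A. Shashkin, {\it Strong Gaussian approximation for cumulative processes}, Stochastic Process. Appl. {\bf 150} (2022), 1--18.

\bibitem{br} J. B\'erard and A. F. Ram\'\i rez, {\it Large deviations of the front in a one-dimensional model of $X+Y\to2X$}, Ann. Probab. {\bf 38} (2010), 955--1018; arXiv:0807.2349.

\bibitem{br2} J. B\'erard and A. F. Ram\'\i rez, {\it Fluctuations of the front in a one-dimensional model for the spread of an infection}, Ann. Probab. {\bf 44} (2016), 2770--2816.

\bibitem{ckn} V. H. Can, N. Kubota and S. Nakajima, {\it Upper tail large deviation for the one-dimensional frog model}, arXiv:2312.02745.

\bibitem{cnw} J. Chover, P. Ney and S. Wainger, {\it Functions of probability measures}, J. Analyse Math. {\bf 26} (1973), 255--302.

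\bibitem{cqr0} F. Comets, J. Quastel and A. F. Ram\'\i rez, {\it Fluctuations of the front in a stochastic combustion model}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 43} (2007), 147--162.

\bibitem{cqr} F. Comets, J. Quastel and A. F. Ram\'\i rez, {\it Fluctuations of the front in a one dimensional model of $X+Y\to2X$}, Trans. Amer. Math. Soc. {\bf 361} (2009), 6165--6189; arXiv:math/0607549.

\bibitem{einmahl} U. Einmahl, {\it Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case}, J. Multivariate Anal. {\bf 28} (1989), 20--68.

\bibitem{fms} S. Foss, J. B. Martin and P. Schmidt, {\it Long-range last-passage percolation on the line}, Ann. Appl. Probab. {\bf 24} (2014), 198--234.

\bibitem{grs} I. Gelfand, D. Raikov and G. Shilov, {\it Commutative Normed Rings}, Chelsea, New York, 1964.

\bibitem{kmt} J. Koml\'os, P. Major and G. Tusn\'ady, {\it An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete {\bf 32} (1975), 111--131, and {\bf 34} (1976), 33--58.

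\bibitem{mr} F. Merlev\`ede and E. Rio, {\it Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. {\bf 20} (2015), no. 14.

\bibitem{rs} A. F. Ram\'\i rez and V. Sidoravicius, {\it Asymptotic behavior of a stochastic combustion growth process}, J. Eur. Math. Soc. {\bf 6} (2004), 293--334.

\bibitem{zaitsev} A. Yu. Zaitsev, {\it The accuracy of strong Gaussian approximation for sums of independent random vectors}, Russian Math. Surveys {\bf 68} (2013), 721--761.

\end{thebibliography}

\end{document}
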